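# A short proof of the Õ(√n)-space streaming algorithm for Max-DICUT

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saxena, Singer, Sudan and Velusamy proved that the maximum directed cut value of a multigraph can be 0.483-approximated in one pass and $\widetilde O(\sqrt n)$ space. More generally, they showed that a sketch of this size can simulate any continuous snapshot algorithm. We give a short, elementary proof of the general theorem. The sketch is an edge counter and one list of the records with smallest random key. The analysis is one perturbation lemma and a few first- and second-moment calculations. The dependence of the space on the accuracy improves from $2^{O(1/\varepsilon)}$ to $O(\varepsilon^{-4})$.

## 1. Introduction

### Definitions

Graphs are directed and loopless, with nonnegative edge weights of positive total. The value $\operatorname{val}(G)$ is the maximum, over vertex sets $S$, of the fraction of edge weight going from $S$ to its complement. A uniformly random $S$ shows that $\operatorname{val}(G)\ge 1/4$.

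Let $V$ be the set of non-isolated vertices. A vertex $v\in V$ with out-degree $d_v^+$ and in-degree $d_v^-$ has degree $d_v=d_v^++d_v^-$ and *bias* $b_v=(d_v^+-d_v^-)/d_v$.

Fix a partition of $[-1,1]$ into classes $I_1,\dots,I_\ell$. For a labeling $\beta:V\to[-1,1]$, let $M_\beta$ be the $\ell\times\ell$ matrix whose $(i,j)$ entry is the fraction of weight on edges $(u,v)$ with $\beta_u\in I_i$ and $\beta_v\in I_j$. The *snapshot* of $G$ uses the true biases: $\operatorname{Snap}(G)=M_b$. Matrix norms are entrywise.

A *continuous snapshot algorithm with ratio* $\alpha\in[0,1]$ is a function $A:\mathbb R^{\ell\times\ell}\to\mathbb R$ such that

$$|A(M)-A(M')|\le\|M-M'\|_1,\qquad \alpha\operatorname{val}(H)\le A(\operatorname{Snap}(H))\le\operatorname{val}(H)$$

for all matrices $M,M'$ and all weighted graphs $H$.

The input is a multigraph $G$ on $[n]$ whose $m$ edges arrive in arbitrary order. Parallel copies count as distinct edges. We are given an upper bound $N\ge\max(n,m)$, which we take to be a power of two. (The original paper assumes a known bound $m<n^C$, so there $\log N=O(\log n)$.) A *sketching algorithm* is a one-pass algorithm whose states on two streams, computed with a shared seed, can be merged into its state on their concatenation.

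### The theorem

**Theorem 1.** *Let $A$ be a continuous snapshot algorithm with $\ell$ classes and ratio $\alpha$, and let $0<\varepsilon<1$. There is a sketching algorithm that uses*

$$O(\ell^2\varepsilon^{-4}\sqrt n\,\log^2N)$$

*bits, including its seed, and on every multigraph $G$ outputs a number in $[(\alpha-\varepsilon)\operatorname{val}(G),\ \operatorname{val}(G)]$ with probability at least $9/10$.*

**Corollary 2.** *The Max-DICUT value of an arbitrary multigraph can be $0.483$-approximated in one pass with $O(\sqrt n\log^2N)$ bits.*

*Proof.* Feige and Jozeph [FJ, §5] give a partition into finitely many intervals $I_i$ and numbers $r_i\in[0,1]$ with the following property. In any weighted graph $H$, put each vertex with bias in $I_i$ into $S$ independently with probability $r_i$. Then the expected cut value is at least $0.4835\operatorname{val}(H)$.

This expectation equals $A(\operatorname{Snap}(H))$ for $A(M)=\sum_{i,j}r_i(1-r_j)M_{ij}$, and it is at most $\operatorname{val}(H)$. The coefficients lie in $[0,1]$, so $A$ is 1-Lipschitz. Apply Theorem 1 with $\varepsilon=0.0005$. ∎

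The step function of Hwang, Singer and Velusamy [HSV] has ratio above $0.4852$ and gives $0.485$ in the same way. As in the original paper, these offline results only supply the constant. The proof of Theorem 1 does not use them.

### Previous results

Chou, Golovnev and Velusamy [CGV] achieved ratio $4/9-\varepsilon$ in logarithmic space and showed that ratio $4/9+\varepsilon$ needs $\Omega(\sqrt n)$ space. Saxena, Singer, Sudan and Velusamy achieved $0.483$ in $\widetilde O(\sqrt n)$ space, first for bounded degree [SSSVa] and then for all multigraphs [SSSVb]. The detailed form of their main theorem [SSSVb, §4.3] is Theorem 1 for fixed $A$, with space $2^{O(1/\varepsilon)}\sqrt n\log^{O(1)}(n+m)$. To my knowledge, theirs is the only previous proof.

Kallaugher, Parekh and Voronova [KPV] gave a quantum snapshot algorithm using polylogarithmic space. Azarmehr, Behnezhad, Ferrante and Saneian [ABFS] achieved ratio $1/2-\varepsilon$ classically in $n^{1-\Omega_\varepsilon(1)}$ space, and [ABF] gives a simpler and more general proof of that result. These results do not give the classical $\widetilde O(\sqrt n)$ bound.

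### What is new

The contribution is a simpler algorithm and proof, with polynomial dependence on $1/\varepsilon$.

Using edge sampling alone, we define *one* noisy bias $\beta_v$ for *every* vertex. These labels are the exact biases of a nearby graph, so it does not matter if noise moves a vertex across a class boundary. An independent vertex hash then decides which labels the sketch reveals. Whenever a label is revealed, the sketch also reveals the exact conditional probability of that event. Inverse-probability weighting therefore estimates $M_\beta$ without bias, and one variance calculation handles all degrees and multiplicities.

This removes the following parts of [SSSVb]:

- sparsification and the parallel guesses of $m$;
- the separate samplers and cutoffs for each degree layer;
- the four-dimensional refined snapshot;
- window smoothing, pointwise smoothed estimates and the graph blow-up;
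- all Chernoff bounds and union bounds over vertices.

Several ingredients are borrowed. From [SSSVb] we keep the trade-off between vertex and edge sampling rates, four-wise independent hashing, and the use of an extra vertex to adjust biases. Comparing a histogram of noisy biases with the snapshot of a nearby graph also appears in [KPV]. The sampling tools are bottom-$k$ sketches [CK], random scaling as in priority and precision sampling [DLT, AKO], and the Horvitz–Thompson estimator [HT].

## 2. Approximate biases suffice

**Lemma 3.** *Let $\beta:V\to[-1,1]$ be any labeling, and put $\eta=\frac1{2m}\sum_v d_v|\beta_v-b_v|$. Then*

$$\alpha\operatorname{val}(G)-6\eta\le A(M_\beta)\le\operatorname{val}(G)+6\eta .$$

*Proof.* Give $v$ the target out-degree $d_v(1+\beta_v)/2$ and the target in-degree $d_v(1-\beta_v)/2$. At most one of $d_v^+,d_v^-$ exceeds its target, and the excess is $d_v|\beta_v-b_v|/2$.

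Go through the vertices. Whenever a current out- or in-degree exceeds its target, remove weight from the corresponding edges until it meets the target. The total weight removed is some $r\le\eta m$, and afterwards no degree exceeds its target.

Now raise every degree to its target using edges to and from one new vertex $*$. The targets sum to $2m$ and the current degrees sum to $2(m-r)$, so this adds weight $2r$. The resulting graph $H$ has total weight $m+r$, and each $v\in V$ has bias exactly $\beta_v$ in $H$.

View $G$ and $H$ as probability distributions on edges by normalizing their weights. They share mass at least $(m-r)/(m+r)\ge1-2\eta$, so their total variation distance is at most $2\eta$. The value of a cut is the probability of an event, so

$$|\operatorname{val}(H)-\operatorname{val}(G)|\le2\eta .$$

If $*$ is not isolated, label it by its bias in $H$. Then $M_\beta$ and $\operatorname{Snap}(H)$ are the images of the two distributions under the same map, so

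$$\|M_\beta-\operatorname{Snap}(H)\|_1\le4\eta .$$

The two defining properties of $A$ finish the proof. ∎

## 3. The algorithm

Set

$$k=\lceil(1120/\varepsilon)^2\rceil,\qquad B=6\ell^2k^2\sqrt n,\qquad s=\lceil120B(1+\ln N)\rceil,$$

and let $U=\{1/N,2/N,\dots,1\}$. The seed is a four-wise independent hash function $h:[n]\to U$ with uniform values. A random polynomial of degree at most three over the field with $N$ elements provides one using $O(\log N)$ bits.

### The sketch

> Each edge $e=(u,v)$ creates three *records*:
>
> - a *vote* $+1$, owned by $u$;
> - a *vote* $-1$, owned by $v$;
> - a *probe* containing $(u,v)$, owned by $u$.
>
> Each record receives a fresh, independent, uniform *priority* in $U$. Its *key* is its priority times $h(\text{owner})$.
>
> **Store the number of edges and the $s$ records of smallest key.**

Records form a multiset, and ties are broken by a fixed order on their contents. If there are fewer than $s$ records, all are stored. To merge two sketches, add the counters and keep the $s$ smallest records of the union. A record takes $O(\log N)$ bits, so the space is always $O(s\log N)$, as Theorem 1 requires.

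### The estimator

We first define the estimator in terms of all $3m$ records. Lemma 4 shows that the sketch suffices to compute it.

If $m\le B$, let $\tau=1$. Otherwise let $\tau$ be the power of two with $B\le\tau m<2B$. In both cases $1/N\le\tau\le1$ and $\tau m<2B$. Call the numbers $\tau,2\tau,4\tau,\dots,1$ *scales*. Every scale lies in $U$, and if $t$ is a scale then so is $\tau/t$.

For each $v\in V$, define:

- $t_v$, the least scale $t$ such that $v$ owns at least $k$ votes of priority at most $t$, or $t_v=1$ if there is no such scale;
- $\beta_v$, the average of the votes owned by $v$ with priority at most $t_v$.

These quantities depend only on the votes owned by $v$. In particular, they do not depend on $h$ or on the probes.

Call $v$ *visible* if $h(v)\le\tau/t_v$. For an edge $e=(u,v)$ whose probe has priority $y_e$, put

$$Z_v=\frac{t_v}{\tau}\,\mathbf 1[v\text{ is visible}],\qquad Y_e=\frac1{t_u}\,\mathbf 1[y_e\le t_u],\qquad W_e=Z_uZ_vY_e .$$

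Define

$$\widehat M_{ij}=\frac1m\sum_{\substack{e=(u,v)\\ \beta_u\in I_i,\ \beta_v\in I_j}}W_e .$$

**The output is $A(\widehat M)-\varepsilon/8$.**

## 4. Analysis

**Lemma 4 (decoding).** *With probability at least $19/20$, the matrix $\widehat M$ can be computed from the sketch.*

*Proof.* A record owned by $v$ has key at most $\tau$ with probability at most

$$\mathbb E\,\frac{\tau}{h(v)}=\tau\sum_{j=1}^N\frac1j\le\tau(1+\ln N).$$

The expected number of such records is therefore at most $3m\tau(1+\ln N)\le s/20$. By Markov's inequality, with probability at least $19/20$ there are at most $s$ of them, and then all of them are stored. Assume this happens. (Otherwise the algorithm may output anything.)

For every scale $t\le\tau/h(v)$, we now hold all votes of $v$ with priority at most $t$. Test these scales in increasing order, stopping if there are at least $k$ such votes or if $t=1$. We stop at one of them exactly when $v$ is visible, and in that case we have found $t_v$ and $\beta_v$.

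If $e=(u,v)$ has $W_e\neq0$, then both endpoints are visible. Its probe is also stored, because its key is

$$y_e\,h(u)\le t_u\cdot\frac{\tau}{t_u}=\tau .$$

So we obtain every nonzero term of $\widehat M$ by going through the stored probes and testing their endpoints. ∎

**Lemma 5 (labels).** *For every $v\in V$,*

$$\mathbb E\,t_v\le\tau+\frac{2k}{d_v}\qquad\text{and}\qquad\mathbb E|\beta_v-b_v|\le\frac1{\sqrt k}.$$

*Proof.* The vertex $v$ owns $d_v$ votes, and their average is $b_v$. If $d_v<k$, then $t_v=1$ and $\beta_v=b_v$, so both claims hold. Suppose $d_v\ge k$.

Generate the priorities of these votes by rounding independent uniform reals in $(0,1]$ up to $U$. Rounding does not affect whether a number is at most a given scale. Let $\xi$ be the $k$-th smallest of the reals, so that $\mathbb E\,\xi=k/(d_v+1)$. Then $t_v$ is the least scale that is at least $\xi$. Hence $t_v\le\max(\tau,2\xi)$, which gives the first claim.

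The set of votes with priority at most $t_v$ has some size $j\ge k$. Its distribution is invariant under permutations of the votes of $v$, so given $j$ it is a uniformly random $j$-subset. Thus, given $j$, the label $\beta_v$ is the average of $j$ signs drawn without replacement. It has mean $b_v$, and it has variance at most $1/j\le1/k$ because distinct draws have nonpositive covariance. Cauchy–Schwarz gives the second claim. ∎

**Lemma 6 (counting).** $\ \mathbb E\|\widehat M-M_\beta\|_1\le1/\sqrt k$.

*Proof.* If $\tau=1$, then every $W_e$ equals $1$ and $\widehat M=M_\beta$. So assume $\tau<1$, which implies $\tau m\ge B$.

Condition on the priorities of all votes, and write $\mathbb E_0$ and $\operatorname{Cov}_0$ for conditional expectation and covariance. This fixes every $t_v$ and $\beta_v$. Put $a_v=t_v/\tau-1\ge0$. For $e=(u,v)$, the numbers $\tau/t_v$ and $t_u$ lie in $U$, so

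$$\mathbb E_0Z_v=\mathbb E_0Y_e=1,\qquad \mathbb E_0Z_v^2=1+a_v,\qquad \mathbb E_0Y_e^2=1/t_u .$$

Under this conditioning the $Z$'s are four-wise independent, and the $Y$'s are independent of each other and of the $Z$'s. Hence $\mathbb E_0W_e=1$, which gives $\mathbb E_0\widehat M=M_\beta$. Moreover,

$$\mathbb E_0W_e^2=\frac{1+a_v}{\tau},\qquad \operatorname{Cov}_0(W_e,W_f)=\prod_{z\in e\cap f}(1+a_z)-1\quad(f\ne e),$$

where $e\cap f$ is the set of common endpoints.

The last expression is $0$, $a_u$, $a_v$ or $a_u+a_v+a_ua_v$, according to which endpoints of $e$ lie on $f$. In particular, all covariances are nonnegative. There are $d_u$ edges touching $u$, there are $d_v$ touching $v$, and at most $d_u$ touch both. Therefore

$$\sum_f\operatorname{Cov}_0(W_e,W_f)\le\frac{1+a_v}{\tau}+d_ua_u+d_va_v+d_ua_ua_v .$$

Now average over the votes. Lemma 5 gives $\mathbb E\,a_z\le2k/(\tau d_z)$ for every $z$. The variables $a_u$ and $a_v$ are independent, since $u$ and $v$ own different votes. So

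$$\mathbb E\sum_f\operatorname{Cov}_0(W_e,W_f)\le\frac{1+4k}{\tau}+\frac{2k+4k^2}{\tau^2d_v}\le\frac{5k}{\tau}+\frac{6k^2}{\tau^2d_v}. \tag{1}$$

The quantity $m^2\,\mathbb E_0\|\widehat M-M_\beta\|_2^2$ is the sum of $\operatorname{Cov}_0(W_e,W_f)$ over pairs $e,f$ that belong to the same matrix entry. By nonnegativity, it is at most the sum over all pairs. We sum (1) over $e$, using

$$\sum_{e=(u,v)}\frac1{d_v}=\sum_{v\in V}\frac{d_v^-}{d_v}\le n .$$

This inequality is the source of the $\sqrt n$ in the space bound, and it holds however many edges there are. We obtain

$$\mathbb E\|\widehat M-M_\beta\|_2^2\le\frac{5k}{\tau m}+\frac{6k^2n}{(\tau m)^2}\le\frac{5k}{B}+\frac{6k^2n}{B^2}\le\frac1{\ell^2k}.$$

Since $\|X\|_1\le\ell\|X\|_2$ for an $\ell\times\ell$ matrix $X$, Cauchy–Schwarz finishes the proof. ∎

**Proof of Theorem 1.** Mergeability and the space bound were shown in Section 3. Let $\eta$ be as in Lemma 3 for our labeling $\beta$, and put

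$$D=6\eta+\|\widehat M-M_\beta\|_1 .$$

Lemma 3 and the Lipschitz property of $A$ give

$$\alpha\operatorname{val}(G)-D\le A(\widehat M)\le\operatorname{val}(G)+D .$$

Since $\sum_vd_v=2m$, Lemmas 5 and 6 give $\mathbb E D\le7/\sqrt k\le\varepsilon/160$. By Markov's inequality, $D\le\varepsilon/8$ with probability at least $19/20$.

With probability at least $9/10$, this event and the event of Lemma 4 both hold. The algorithm then outputs $A(\widehat M)-\varepsilon/8$. This number is at most $\operatorname{val}(G)$, and it is at least

$$\alpha\operatorname{val}(G)-\varepsilon/4\ge(\alpha-\varepsilon)\operatorname{val}(G),$$

because $\operatorname{val}(G)\ge1/4$. ∎
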